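\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[An optimal Katznelson-Tzafriri type theorem]{An optimal Katznelson-Tzafriri type theorem for Ces\`aro bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abadias proved a Katznelson-Tzafriri theorem for Ces\`aro bounded operators of order $\alpha>0$, assuming spectral synthesis in a fractional Wiener algebra. We show that it suffices for the function to vanish on the peripheral spectrum, on every Banach space if $\alpha\geq 1/2$, and on Hilbert spaces for every $\alpha>0$. For each $\alpha<1/2$ this fails on $\ell^q\oplus\ell^p$ whenever $1\leq q<2<p<\infty$. For the class of all Banach spaces, the exact condition is spectral synthesis in the ordinary Wiener algebra. We end with applications to the growth of powers.
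\end{abstract}

\maketitle

\section{Introduction}

The Wiener algebra $A(\T)$ consists of the functions $f(z)=\sum_{n\in\Z}\widehat f(n)z^n$ on the unit circle $\T$ with $\|f\|_A:=\sum_n|\widehat f(n)|<\infty$. Those with $\widehat f(n)=0$ for $n<0$ form the subalgebra $A_+(\T)$. For a closed set $E\subseteq\T$, let $J(E)$ be the closure in $A(\T)$ of the ideal of functions which vanish near $E$. Its elements are said to be of \emph{spectral synthesis} in $A(\T)$ with respect to $E$. They vanish on $E$. The converse fails in general, by a theorem of Malliavin \cite{M}, but it holds for functions in $A(\T)$ which are H\"older continuous of order $1/2$, by the Beurling-Pollard theorem (\cite{Po}, \cite[Chapter V]{K2}).

Let $X$ be a complex Banach space and let $T\in\mathcal B(X)$ be power-bounded. Katznelson and Tzafriri \cite{KT} showed that $\|T^nf(T)\|\to0$ for $f\in A_+(\T)\cap J(\sigma(T)\cap\T)$. A remark in their paper, attributed to Bourgain, shows that spectral synthesis is necessary if all Banach spaces are allowed; see \cite{CNV} for $C_0$-semigroups. It is enough that $f$ vanish on $\sigma(T)\cap\T$ if $f'\in A_+(\T)$ (\cite{AOR}), or if $X$ is a Hilbert space (L\'eka \cite{L}). L\'eka's theorem has been extended to other semigroups in \cite{S} and to analytic Besov functions in \cite{BS1}. Versions in which the powers are dominated by a regular weight go back to \cite{AR,V}, and one for individual orbits in Hilbert space is outlined in \cite[Section 5]{S}. The subject is surveyed in \cite{BS2}.

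For $\alpha\in\R$, define the Ces\`aro kernel by $\sum_{n\geq0}k^\alpha(n)z^n=(1-z)^{-\alpha}$, and put
$$h_n^\alpha(z):=\sum_{j=0}^nk^\alpha(n-j)z^j,\qquad n\in\N_0.$$
For $\alpha>0$, the \emph{Ces\`aro means} of $T\in\mathcal B(X)$ are $M_T^\alpha(n):=h_n^\alpha(T)/k^{\alpha+1}(n)$, and $T$ is \emph{$(C,\alpha)$-bounded} if $\sup_n\|M_T^\alpha(n)\|<\infty$. See \cite{AS,SZ,TZ} for the asymptotic theory of these operators. The Weyl difference of $a\in\ell^1(\N_0)$ is $W_+^\alpha a(n):=\sum_{j\geq0}k^{-\alpha}(j)a(n+j)$, and the fractional Wiener algebra is
$$A_+^\alpha(\T):=\Big\{f\in A_+(\T):\ \sum_{n\geq0}k^{\alpha+1}(n)|W_+^\alpha\widehat f(n)|<\infty\Big\}.$$
A $(C,\alpha)$-bounded operator has the functional calculus
$$f(T):=\sum_{n\geq0}W_+^\alpha\widehat f(n)\,h_n^\alpha(T),\qquad f\in A_+^\alpha(\T),$$
which is denoted by $\theta_\alpha(\widehat f)$ in \cite{A,ALMV}. Abadias \cite[Theorem 3.4]{A} proved that
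\begin{equation}\label{KT}
\lim_{n\to\infty}\|M_T^\alpha(n)f(T)\|=0
\end{equation}
if $f$ is of spectral synthesis with respect to $\sigma(T)\cap\T$ in a two-sided version $A^\alpha(\T)$ of this algebra, whose norm is stronger than that of $A(\T)$. We know of no later weakening of this hypothesis. Here we prove the following.
\begin{itemize}
\item[(a)] If $\alpha\geq1/2$, or if $X$ is a Hilbert space and $\alpha>0$, then \eqref{KT} holds for every $f\in A_+^\alpha(\T)$ which vanishes on $\sigma(T)\cap\T$. In fact, \eqref{KT} is then equivalent to the vanishing of $f$ on a certain subset of $\sigma(T)\cap\T$ (Theorem \ref{main}).
\item[(b)] For every $\alpha>0$, a function $f\in A_+^\alpha(\T)$ satisfies \eqref{KT} for all $(C,\alpha)$-bounded operators with $\sigma(T)\cap\T\subseteq E$ if and only if $f\in J(E)$ (Theorem \ref{exact}).
\item[(c)] If $0<\alpha<1/2$ and $1\leq q<2<p<\infty$, then vanishing on $\sigma(T)\cap\T$ does not imply \eqref{KT} on $\ell^q\oplus\ell^p$ (Theorem \ref{counter}).
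\end{itemize}
Statement (b) and the case $\alpha\geq1/2$ of (a) adapt the classical arguments cited above. The main new points are the Hilbert space theorem for $\alpha<1/2$ and statement (c).

The paper is organized as follows. Section 2 contains a form of the Beurling-Pollard argument for seminorms on $A(\T)$, and in Section 3 we apply it to a seminorm built from the Ces\`aro means. In Section 4 we construct, for each $\alpha<1/2$, a function in $A_+^\alpha(\T)$ for which spectral synthesis fails. Section 5 contains the proofs of (b) and (c), and Section 6 the ergodic consequences.

\medskip
\noindent{\bf Notation.} For $s>0$, $\W_s$ is the Banach algebra of functions with $\|g\|_{\W_s}:=\sum_n(1+|n|)^s|\widehat g(n)|<\infty$. Note that $\|g\|_{\W_1}\leq C\|g\|_{C^2}$. A \emph{pseudomeasure} is an element $\varphi$ of $A(\T)^*$, and its norm is $\|\varphi\|_{PM}=\sup_n|\langle\varphi,z^n\rangle|$. It is supported on $E$ if and only if it annihilates $J(E)$. The letter $C$ stands for constants whose value may change at each occurrence.

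\section{Fractional Wiener algebras and spectral synthesis}

We use these standard facts (\cite[Chapter III]{Z}): $k^\alpha*k^\beta=k^{\alpha+\beta}$ for real $\alpha,\beta$; $k^\beta\in\ell^1(\N_0)$ for $\beta\leq0$; and for $\beta>0$ the sequence $k^\beta$ is positive, with $k^\beta(n)\sim n^{\beta-1}/\Gamma(\beta)$. It is increasing if $\beta>1$. Comparing coefficients gives $h_{n+1}^\beta=zh_n^\beta+k^\beta(n+1)$ and $h_{n+1}^\beta-h_n^\beta=h_{n+1}^{\beta-1}$. Hence
\begin{equation}\label{rec}
(z-1)h_n^\beta=h_{n+1}^{\beta-1}-k^\beta(n+1).
\end{equation}

\begin{lemma}\label{alg}
Let $\alpha>0$ and $s=\min\{\alpha,1/2\}$.
\begin{itemize}
\item[(i)] If $f\in A_+^\alpha(\T)$, then $f=\sum_nW_+^\alpha\widehat f(n)h_n^\alpha$ in $A(\T)$.
\item[(ii)] If $f\in A_+^\alpha(\T)$, then $(z-1)f\in\W_s$.
\item[(iii)] $\W_\alpha\cap A_+(\T)\subseteq A_+^\alpha(\T)$.
\end{itemize}
\end{lemma}

\begin{proof}
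(i) The series converges because $\|h_n^\alpha\|_A=k^{\alpha+1}(n)$. Since $W_+^\alpha\widehat{h_n^\alpha}(m)=\delta_{n,m}$, its sum has the same Weyl differences as $f$. Finally, $W_+^\alpha$ is injective on $\ell^1(\N_0)$, because $W_+^{r-\alpha}W_+^\alpha=W_+^r$ is an ordinary difference operator for an integer $r>\alpha$.

(ii) By \eqref{rec} and the summability of $k^{s-1}$, we have $\|(z-1)h_j^s\|_{\W_s}\leq Ck^{s+1}(j)$. As $h_n^\alpha=\sum_{j\leq n}k^{\alpha-s}(n-j)h_j^s$ and $k^{\alpha-s}\geq0$, it follows that $\|(z-1)h_n^\alpha\|_{\W_s}\leq Ck^{\alpha+1}(n)$. Now use (i).

(iii) Since $k^{\alpha+1}$ is increasing,
\[
\sum_nk^{\alpha+1}(n)|W_+^\alpha\widehat f(n)|\leq\|k^{-\alpha}\|_{\ell^1}\sum_nk^{\alpha+1}(n)|\widehat f(n)|.\qedhere
\]
\end{proof}

\begin{definition}
A seminorm $\nu$ on $A(\T)$ is \emph{carried by} a closed set $E\subseteq\T$ if it vanishes on $J(E)$ and $\nu(hg)\leq\|h\|_A\,\nu(g)$ for all $g,h\in A(\T)$.
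\end{definition}

Such a seminorm is continuous, since $\nu(h)\leq\nu(1)\|h\|_A$. An example is $\dist(\cdot,J(E))$, the distance being taken in $A(\T)$. The next lemma is the usual Ditkin argument at the point $1$.

\begin{lemma}\label{ditkin}
Let $\nu$ be carried by $E$, and let $f\in A(\T)$ satisfy $\nu((z-1)f)=0$. If $f(1)=0$ or $1\notin E$, then $\nu(f)=0$.
\end{lemma}

\begin{proof}
Subtracting an element of $J(E)$ if $1\notin E$, we may assume that $f(1)=0$. Let $a_N=N^{-1}\sum_{j=0}^{N-1}z^j$. As $z-1$ divides $1-a_N$, we have $\nu(f)=\nu(a_Nf)\leq C\|a_Nf\|_A$. Moreover $\|a_Ng\|_A\to|g(1)|$ for trigonometric polynomials $g$, and so for all $g\in A(\T)$.
\end{proof}

\begin{proposition}\label{BP}
Let $0<s\leq1/2$ and let $\nu$ be carried by $E$. Suppose that
\begin{equation}\label{deg}
\nu(P)\leq CN^s\|P\|_\infty
\end{equation}
for all $N\geq1$ and all trigonometric polynomials $P$ of degree at most $N$. Then $\nu(g)=0$ for every $g\in\W_s$ which vanishes on $E$. For $s=1/2$, condition \eqref{deg} always holds.
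\end{proposition}

\begin{proof}
The last assertion follows from $\|P\|_A\leq(2N+1)^{1/2}\|P\|_\infty$.

Let $h$ be a Lipschitz function. By Jackson's theorem there are trigonometric polynomials $P_m$ of degree at most $m$ with $\|h-P_m\|_\infty\leq C\Lip(h)/m$. By the inequality just stated, the series $h=P_N+\sum_{i\geq0}(P_{2^{i+1}N}-P_{2^iN})$ converges in $A(\T)$. Applying \eqref{deg} to each term, we get
\begin{equation}\label{lip}
\nu(h)\leq C\big(N^s\|h\|_\infty+N^{s-1}\Lip(h)\big),\qquad N\geq1.
\end{equation}

Let $g_N$ be the $N$-th Fourier partial sum of $g$. By dominated convergence, $\|g-g_N\|_A=o(N^{-s})$ and $\Lip(g_N)=o(N^{1-s})$. Since $g$ vanishes on $E$, it follows that $g_N=o(N^{-s})$ uniformly on the $2/N$-neighbourhood of $E$. Take $u_N:\T\to[0,1]$ with $\Lip(u_N)\leq N$ which vanishes outside this neighbourhood and equals $1$ on the $1/N$-neighbourhood. Then $\|u_Ng_N\|_\infty=o(N^{-s})$, $\Lip(u_Ng_N)=o(N^{1-s})$ and $(1-u_N)g_N\in J(E)$. By \eqref{lip},
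\[
\nu(g)\leq\nu(g-g_N)+\nu(u_Ng_N)\to0.\qedhere
\]
\end{proof}

In particular, a function in $\W_{1/2}$ which vanishes on $E$ belongs to $J(E)$. This is a case of the Beurling-Pollard theorem.

\section{A Katznelson-Tzafriri type theorem without spectral synthesis}

In this section $\alpha>0$ and $T\in\mathcal B(X)$ is $(C,\alpha)$-bounded. Write $M_n=M_T^\alpha(n)$ for $n\geq0$, $M_n=0$ for $n<0$, and $C_T=\sup_n\|M_n\|$. For $g\in A(\T)$ define
$$M_n[g]:=\sum_{j\in\Z}\widehat g(j)M_{n+j},\qquad\nu_T(g):=\limsup_{n\to\infty}\|M_n[g]\|.$$
Then $\nu_T$ is a seminorm and $\nu_T(g)\leq C_T\|g\|_A$. We also put
$$w_\alpha(z):=(1-\bar z)^\alpha=\sum_{j\geq0}k^{-\alpha}(j)z^{-j}\in A(\T).$$

\begin{lemma}\label{basic}
Let $g\in A(\T)$ and $f\in A_+^\alpha(\T)$. As $n\to\infty$:
\begin{itemize}
\item[(i)] $\|T^jM_n[g]-M_{n+j}[g]\|\to0$ for each $j\in\N_0$.
\item[(ii)] $\|M_nf(T)-M_n[f]\|\to0$. Thus $\limsup_n\|M_nf(T)\|=\nu_T(f)$.
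\item[(iii)] $\|T^n\|=O(n^\alpha)$, and $\limsup_n\|T^nf(T)\|/k^{\alpha+1}(n)=\nu_T(w_\alpha f)$.
\end{itemize}
Moreover, $\nu_T$ is carried by $\sigma(T)\cap\T$.
\end{lemma}

\begin{proof}
From $h_{n+1}^\alpha=zh_n^\alpha+k^\alpha(n+1)$ we obtain
$$M_{n+1}=\frac{n+1}{n+\alpha+1}TM_n+\frac{\alpha}{n+\alpha+1}I,\qquad n\geq0.$$
So $\|M_{n+1}-TM_n\|\to0$, and (i) follows by iteration and dominated convergence. Taking $g=1$ gives (ii) for polynomials. The partial sums $P_N$ of the series in Lemma \ref{alg}(i) satisfy $\|P_N-f\|_A\to0$ and $\|P_N(T)-f(T)\|\to0$, so (ii) holds in general.

For (iii), write
$$\frac{T^n}{k^{\alpha+1}(n)}=\sum_{j=0}^nk^{-\alpha}(j)\frac{k^{\alpha+1}(n-j)}{k^{\alpha+1}(n)}M_{n-j}.$$
The quotients on the right lie in $[0,1]$ and tend to $1$ for fixed $j$. Hence the sum is bounded and, by (ii), its product with $f(T)$ is $M_n[w_\alpha f]+o(1)$.

Since $M_n[hg]=\sum_j\widehat h(j)M_{n+j}[g]$, we have $\nu_T(hg)\leq\|h\|_A\nu_T(g)$. Suppose that $g$ is smooth and vanishes near $\sigma(T)\cap\T$. Then $G(z)=g(z)(z-T)^{-1}$, extended by zero, is smooth on $\T$. Its Fourier coefficients $G_j$ are absolutely summable, and $\widehat g(j)I=G_{j-1}-G_jT$. Therefore
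$$M_n[g]=\sum_{j\in\Z}G_j(M_{n+j+1}-TM_{n+j})\to0.$$
These functions $g$ generate $J(\sigma(T)\cap\T)$ as a closed ideal, so $\nu_T$ vanishes on it.
\end{proof}

\begin{definition}
We denote by $\sigma_\alpha(T)$ the set of common zeros of the closed ideal $\{g\in A(\T):\nu_T(g)=0\}$.
\end{definition}

By Lemma \ref{basic}, $\sigma_\alpha(T)\subseteq\sigma(T)\cap\T$. Since $A(\T)$ is regular, a closed ideal with zero set $E$ contains $J(E)$ (\cite[Chapter VIII]{Ka}). Thus $\nu_T$ is carried by $\sigma_\alpha(T)$.

The next estimate is a transference argument, in the spirit of Peller's estimates for power-bounded operators \cite{Pe}. The point is that the growth of the powers enters only once, and so gives exactly the exponent available in Lemma \ref{alg}(ii).

\begin{lemma}\label{hilbert}
If $X$ is a Hilbert space, then $\nu_T(P)\leq CN^\alpha\|P\|_\infty$ for all $N\geq1$ and all trigonometric polynomials $P$ of degree at most $N$.
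\end{lemma}

\begin{proof}
Let $\|x\|=1$ and $n\in\N$. The vectors $M_{n-j}[P]x$, $0\leq j<N$, involve only the $3N$ vectors $M_ix$ with $n-2N<i\leq n+N$. They are Fourier coefficients of the function $P(\bar z)\sum_{n-2N<i\leq n+N}z^iM_ix$. By Parseval's identity,
$$\sum_{j=0}^{N-1}\|M_{n-j}[P]x\|^2\leq3NC_T^2\|P\|_\infty^2.$$
So $\|M_{n-j}[P]x\|\leq\sqrt3\,C_T\|P\|_\infty$ for some $j<N$, which may depend on $x$ and $n$. Applying $T^j$ to this vector and taking the supremum over $x$, we get
$$\|M_n[P]\|\leq\sqrt3\,C_T\|P\|_\infty\max_{0\leq j<N}\|T^j\|+\max_{0\leq j<N}\|M_n[P]-T^jM_{n-j}[P]\|.$$
Let $n\to\infty$ and use Lemma \ref{basic}(i) and (iii).
\end{proof}

\begin{theorem}\label{main}
Let $\alpha>0$, let $T\in\mathcal B(X)$ be $(C,\alpha)$-bounded, and let $f\in A_+^\alpha(\T)$.
\begin{itemize}
\item[(i)] We have
$$\limsup_{n\to\infty}\|M_T^\alpha(n)f(T)\|\leq C_T\dist\big(f,J(\sigma_\alpha(T))\big).$$
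In particular, \eqref{KT} holds if $f$ is of spectral synthesis in $A(\T)$ with respect to $\sigma(T)\cap\T$.
\item[(ii)] Suppose that $\alpha\geq1/2$ or that $X$ is a Hilbert space. Then \eqref{KT} holds if and only if $f$ vanishes on $\sigma_\alpha(T)$. In particular, it holds if $f$ vanishes on $\sigma(T)\cap\T$.
\end{itemize}
\end{theorem}

\begin{proof}
The upper limit in (i) is $\nu_T(f)$, and $\nu_T$ is carried by $\sigma_\alpha(T)$. This proves (i).

If $\nu_T(f)=0$, then $f$ vanishes on $\sigma_\alpha(T)$ by definition. Conversely, let $f$ vanish there and put $s=\min\{\alpha,1/2\}$. The seminorm $\nu_T$ satisfies \eqref{deg}: this is automatic if $s=1/2$, and follows from Lemma \ref{hilbert} otherwise. Lemma \ref{alg}(ii) and Proposition \ref{BP} give $\nu_T((z-1)f)=0$. Then $\nu_T(f)=0$ by Lemma \ref{ditkin}.
\end{proof}

\section{Failure of spectral synthesis for $\alpha<1/2$}

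This section is devoted to the following result.

\begin{theorem}\label{nonsyn}
Let $0<\alpha<\gamma\leq1/2$. There exist a closed set $E\subseteq\T\setminus\{1\}$, a function $f\in\W_\alpha\cap A_+(\T)$ vanishing on $E$, and a pseudomeasure $\varphi$ supported on $E$, such that
\begin{equation}\label{nonzero}
\limsup_{m\to\infty}|\langle\varphi,z^mf\rangle|>0
\end{equation}
and
\begin{equation}\label{local}
\sup_{m\in\Z}|\langle\varphi,z^mP\rangle|\leq CN^\gamma\|P\|_{L^1}
\end{equation}
for all $N\geq1$ and all trigonometric polynomials $P$ of degree at most $N$.
\end{theorem}

For earlier work on the sharpness of the Beurling-Pollard theorem, see \cite{K1} and \cite{K2}. We need analyticity, the weighted norm and \eqref{local} together, so we give a complete construction. As in \cite{M}, $\varphi$ is a kind of derivative across a level set. Random functions, and Varopoulos' use of the product structure of Cantor sets, are classical tools here; see \cite{K2}. Lemma \ref{cantor}(ii) is a weighted instance of the phenomenon studied in \cite{KK}.

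We identify $\T$ with $\R/\Z$ through $z=e^{2\pi it}$. Fix $\chi\in C^\infty(\R)$ which is supported in $(-1/8,1/8)$ and equals $1$ near $[0,1/10]$. Put $\chi_N(t)=\sum_{m\in\Z}\chi(N(t+m))$. Since $\widehat{\chi_N}(n)=N^{-1}\widehat\chi(n/N)$, there is $C_0\geq1$ such that
\begin{equation}\label{chi}
\sum_n|\widehat{\chi_N}(n)|(1+|n|/N)\leq C_0,\qquad N\geq1.
\end{equation}

We choose parameters in the following order. Take $\tau\in(\alpha,\gamma)$, then $\theta=1/D$ with an integer $D\geq2$, and then an even integer $L\geq2$, such that
$$\alpha+\theta<\tau(1-\theta)^3,\qquad(1-\theta)^{L/2}\leq\theta.$$
Next take a large integer $d$, put $Q=10d$, and take an integer $\lambda\geq2$, such that
\begin{equation}\label{par1}
(C_0d)^\theta Q^\alpha<\lambda<d^{\tau(1-\theta)^3},\qquad10d^\tau\leq Q^\gamma.
\end{equation}
Finally put $\Lambda=\lambda L$, and take $\varepsilon\in(0,1)$ small and $\kappa\in\N$ large such that
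\begin{equation}\label{par2}
(1-\varepsilon)^{-\Lambda}Q^{1/\kappa}\leq d^{\tau\theta^2}.
\end{equation}
The constants below may depend on all these parameters.

Consider the Cantor set
$$K=\Big\{\sum_{i\geq1}x_iQ^{-i}:\ x_i\in\{0,\ldots,d-1\}\Big\}\subseteq[0,1/10].$$
Note that $QK\subseteq K$ modulo $1$. Let $\mu$ be the probability measure on $K$ for which the digits $x_i$ are independent and uniformly distributed. A \emph{cell} $\Gamma$ of order $b\geq0$ is a subset of $K$ obtained by prescribing $x_1,\ldots,x_b$. The function $\chi_\Gamma(t)=\chi_{Q^b}(t-\sum_{i\leq b}x_iQ^{-i})$ equals $1$ near $\Gamma$, and for distinct cells of the same order these functions have disjoint supports. For a pseudomeasure $\eta$ supported on $K$, put
$$\|\eta\|_*:=\sup_{b\geq0}\ \sup_{\Gamma\text{ of order }b}d^{(1-\tau)b}\|\chi_\Gamma\eta\|_{PM}.$$
Then $\|\eta\|_{PM}\leq\|\eta\|_*$ and $\|\mu\|_*=1$, and the $\eta$ with $\|\eta\|_*<\infty$ form a Banach space.

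\begin{lemma}\label{cantor}
\begin{itemize}
\item[(i)] Let $B\subseteq\{1,\ldots,j\}$. A function $K\to\{0,1\}$ which depends only on $(x_i)_{i\in B}$ has an extension to $\T$ of $\W_\alpha$-norm at most $(C_0d)^{|B|}Q^{\alpha j}$.
\item[(ii)] For each $g\in\W_\alpha$ there is $f\in\W_\alpha\cap A_+(\T)$ with $f-g\in J(K)$.
\item[(iii)] If $\varphi$ is supported on $K$ and $\|\varphi\|_*<\infty$, then \eqref{local} holds.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The norm $\sum_n|\widehat h(n)|(1+|n|Q^{-j})$ is submultiplicative and dominates $Q^{-\alpha j}\|h\|_{\W_\alpha}$. On $K$, the function $\chi_Q(Q^{i-1}t-x/Q)$ is the indicator of $\{x_i=x\}$. For $i\leq j$ it has norm at most $C_0$, by \eqref{chi}. The given function is a sum of at most $d^{|B|}$ products of $|B|$ such indicators.

(ii) On the support of $\chi_1$ we have $|1-z|\leq2\sin(\pi/8)<1$. So $H=\chi_1\,(1-z)^m/z$ tends to $0$ in $C^2$ as $m\to\infty$. Fix $m$ with $Q^\alpha\|H\|_{\W_1}\leq1/2$, and let $P=\sum_{i=0}^{m-1}(1-z)^i$. Then $z^{-1}=P+H$ near $K$. Given $n\geq1$, take a power $N$ of $Q$ with $n\leq N<Qn$. As $NK\subseteq K$,
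$$z^{-n}=z^{N-n}P(z^N)+z^{N-n}H(z^N)\qquad\text{near }K.$$
The two terms have $\W_\alpha$-norms at most $N^\alpha\|P\|_{\W_1}\leq Cn^\alpha$ and $N^\alpha\|H\|_{\W_1}\leq n^\alpha/2$, respectively. Hence each $g\in\W_\alpha$ is congruent modulo $J(K)$ to a sum $f_1+g_1$, where $f_1\in A_+(\T)$, $\|f_1\|_{\W_\alpha}\leq C\|g\|_{\W_\alpha}$ and $\|g_1\|_{\W_\alpha}\leq\|g\|_{\W_\alpha}/2$. Repeat this with $g_1$, and so on, and put $f=\sum_if_i$.

(iii) Choose $b\geq0$ with $N\leq Q^b<QN$, and let $\Gamma$ run over the cells of order $b$. Splitting a Fourier series at $Q^b$ gives $\|h\|_A\leq C(Q^b\|h\|_{L^1}+Q^{-b}\|h''\|_{L^1})$. By the disjointness of the supports and Bernstein's inequality in $L^1$, it follows that $\sum_\Gamma\|\chi_\Gamma P\|_A\leq CQ^b\|P\|_{L^1}$. Since $\sum_\Gamma\chi_\Gamma^2=1$ near $K$,
$$|\langle\varphi,z^mP\rangle|\leq\sum_\Gamma\|\chi_\Gamma\varphi\|_{PM}\|\chi_\Gamma P\|_A\leq C(10d^\tau)^b\|P\|_{L^1}.$$
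Now use \eqref{par1}.
\end{proof}

We introduce the random functions. Let $V_j=\{j\}\times\{1,\ldots,\Lambda\}$, and order $V=\bigcup_{j\geq1}V_j$ lexicographically. For $v=(j,l)\in V$ and for finite $I\subseteq V$, put
$$B_v=\{i:\ 1\leq i\leq j,\ \lfloor i/D^{l-1}\rfloor\equiv0\bmod D\},\qquad B_I=\bigcup_{v\in I}B_v.$$
On $\Z/D^\Lambda\Z$, the $\Lambda$ congruence conditions are independent events of probability $\theta$. Hence
\begin{equation}\label{cover}
|B_I|=\big(1-(1-\theta)^{|I|}\big)j+O(1),\qquad I\subseteq V_j.
\end{equation}
Let $\xi_v:K\to\{0,1\}$ be a random function of the digits $(x_i)_{i\in B_v}$. Each of its $d^{|B_v|}$ values equals $1$ with probability $\varepsilon$, and all these values, for all $v\in V$, are independent. We write $\E$ for the corresponding expectation. Define
$$Y_v=\frac{\xi_v-\varepsilon}{\varepsilon(1-\varepsilon)},\qquad Z_v=\frac{1-\xi_v}{1-\varepsilon}.$$
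Then $\E Y_v(t)=0$, $Z_v=1-\varepsilon Y_v$ and $Y_v+Z_v=\xi_v/\varepsilon$.

\begin{lemma}\label{random}
For $I\subseteq V$ with $|I|\leq2\Lambda$, the limit
$$\mu_I:=\lim_{w\to\infty}\Big(\prod_{v\in I}Y_v\prod_{v\leq w,\ v\notin I}Z_v\Big)\mu$$
exists almost surely in the norm $\|\cdot\|_*$, and
$$\E\|\mu_I\|_*\leq Cd^{-\tau(1-\theta)^2|B_I|},$$
with $C$ independent of $I$. Moreover $\E\langle\mu_\emptyset,1\rangle=1$.
\end{lemma}

\begin{proof}
For $1\leq|I|\leq2\Lambda+1$, let
$$\eta_I=F_I\,\mu,\qquad F_I=\prod_{v\in I}Y_v\prod_{v<\max I,\ v\notin I}Z_v,$$
and let $\eta_\emptyset=\mu$. We first prove that
\begin{equation}\label{eta}
\E\|\eta_I\|_*\leq Cd^{-\tau(1-\theta)|B_I|}.
\end{equation}
Suppose that $\max I\in V_j$. Then $F_I$ depends only on $x_1,\ldots,x_j$, and $|F_I|\leq A_j:=C(1-\varepsilon)^{-\Lambda j}$. As $|B_I|\leq j$, the cells of order $b>j$ contribute at most $A_jd^{-\tau|B_I|}$ to the supremum which defines $\|\eta_I\|_*$.

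Let $\Gamma$ have order $b\leq j$, and let $m\in\Z$. Integrating first over the digits after the $j$-th, we find that $|\langle\chi_\Gamma\eta_I,z^m\rangle|\leq d^{-b}|\zeta_{\Gamma,m}|$, where
$$\zeta_{\Gamma,m}=d^{b-j}\sum_{x_{b+1},\ldots,x_j}F_I(x)\exp\Big(2\pi im\sum_{r=1}^jx_rQ^{-r}\Big).$$
This depends only on $\Gamma$ and on $m$ modulo $Q^j$, so at most $Q^{2j}$ pairs $(\Gamma,m)$ have to be considered.

The moment $\E|\zeta_{\Gamma,m}|^{2\kappa}$ is at most the mean of $|\E\prod_{r=1}^{2\kappa}F_I(x^{(r)})|$ over all $2\kappa$-tuples of strings of $j$ digits which begin with the digits of $\Gamma$. The expectation factorizes over $v$. For $v\in I$, partition $\{1,\ldots,2\kappa\}$ according to the restrictions of the strings $x^{(r)}$ to $B_v$. If some class is a singleton, then the factor corresponding to $v$ is zero. So only those tuples contribute for which each of these $|I|$ partitions has at most $\kappa$ classes.

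The number of such systems of partitions is bounded in terms of $\kappa$ and $\Lambda$. Fix one of them. For each $i\in B_I$ with $i>b$, it leaves at most $d^\kappa$ of the $d^{2\kappa}$ possibilities for $(x_i^{(1)},\ldots,x_i^{(2\kappa)})$. Since $2\tau\leq1$, we conclude that
$$\E|\zeta_{\Gamma,m}|^{2\kappa}\leq CA_j^{2\kappa}d^{-\kappa\max\{|B_I|-b,\,0\}}\leq CA_j^{2\kappa}d^{-2\kappa\tau(|B_I|-b)}.$$
We bound the maximum of the numbers $d^{-\tau b}|\zeta_{\Gamma,m}|$ by their $\ell^{2\kappa}$-norm. By Jensen's inequality and \eqref{par2},
$$\E\|\eta_I\|_*\leq CA_jQ^{j/\kappa}d^{-\tau|B_I|}\leq Cd^{\tau\theta^2j-\tau|B_I|}.$$
This gives \eqref{eta}, because $\theta j\leq|B_I|+C$ by \eqref{cover}.

Now let $|I|\leq2\Lambda$. Since $Z_w-1=-\varepsilon Y_w$, the measures in the statement are the partial sums of
$$\eta_I-\varepsilon\sum_{w>\max I}\eta_{I\cup\{w\}},$$
where $w$ runs over all of $V$ if $I=\emptyset$. We have $|B_{I\cup\{w\}}|\geq(1-\theta)|B_I|+\theta|B_w|$, and $\sum_wd^{-\tau(1-\theta)\theta|B_w|}<\infty$ by \eqref{cover}. So \eqref{eta} gives absolute convergence, almost surely and in mean, together with the stated bound. Finally, $\E\langle\eta_{\{w\}},1\rangle=0$ for every $w$.
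\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsyn}]
If $I\subseteq V_j\cup V_{j+1}$ and $|I|>L$, then $I$ has at least $L/2$ elements in one of these two sets, so $|B_I|\geq(1-\theta)j-C$. If $\emptyset\neq I\subseteq V_j$, then $|B_I|\geq\theta j-C$. By Lemma \ref{random} and \eqref{par1}, we can fix a realization of the functions $\xi_v$ for which all the $\mu_I$ exist, $\mu_\emptyset\neq0$, and
\begin{equation}\label{sums}
\sum_{j\geq1}\lambda^j\sum_{\substack{I\subseteq V_j\cup V_{j+1}\\|I|>L}}\|\mu_I\|_*<\infty,\qquad\sum_{j\geq1}\ \sum_{\emptyset\neq I\subseteq V_j}\|\mu_I\|_*<\infty.
\end{equation}
Extend each $\xi_v$ to $\T$ by Lemma \ref{cantor}(i), and define
$$g=\sum_{j\geq1}(-\lambda)^{-j}\sum_{v\in V_j}\xi_v.$$
This series converges in $\W_\alpha$, by \eqref{cover} and \eqref{par1}.

For $S\subseteq V_j\cup V_{j+1}$, let
$$\omega_S:=\sum_{I\subseteq S}\mu_I=\lim_{w\to\infty}\Big(\prod_{v\in S}\frac{\xi_v}{\varepsilon}\prod_{v\leq w,\ v\notin S}Z_v\Big)\mu.$$
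This is a positive measure, since it is a limit of positive measures in $PM$. It is supported on the closed subset of $K$ where $\xi_v=1$ for $v\in S$ and $\xi_v=0$ for all other $v\in V$. For integers $0\leq a,a'\leq\Lambda$, let $\omega_j(a,a')$ be the average of $\omega_S$ over the sets $S$ with $a$ elements in $V_j$ and $a'$ elements in $V_{j+1}$. Then $\omega_j(0,a)=\omega_{j+1}(a,0)$, and
\begin{equation}\label{values}
g=(-\lambda)^{-j}(a-a'/\lambda)\quad\text{on the support of }\omega_j(a,a').
\end{equation}
Counting the sets $S$ which contain a given $I$, we obtain
\begin{equation}\label{expansion}
\omega_j(a,a')=\sum_{I\subseteq V_j\cup V_{j+1}}P_I(a,a')\mu_I,\qquad P_I(a,a')=\frac{\binom ar\binom{a'}{r'}}{\binom\Lambda r\binom\Lambda{r'}},
\end{equation}
where $r=|I\cap V_j|$ and $r'=|I\cap V_{j+1}|$. Note that $P_I$ is a polynomial of total degree $|I|$.

By Lagrange interpolation there are $c_0,\ldots,c_L$ such that $\sum_ac_aP(a)=P'(0)$ for all polynomials $P$ of degree at most $L$. Put
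$$\rho_j=\sum_{a=0}^Lc_a\,\omega_j(a,0),\qquad\psi_j=\sum_{a=0}^Lc_a\,\omega_j(a,\lambda a),$$
and
$$\varphi_j=(-\lambda)^j\rho_j+\sum_{i=1}^{j-1}(-\lambda)^i\psi_i.$$
Then
$$\varphi_{j+1}-\varphi_j=(-\lambda)^j(\psi_j-\rho_j-\lambda\rho_{j+1}).$$
Expand the last bracket by \eqref{expansion}. If $|I|\leq L$, the coefficient of $\mu_I$ is
$$(\partial_1+\lambda\partial_2)P_I(0,0)-\partial_1P_I(0,0)-\lambda\,\partial_2P_I(0,0)=0.$$
The remaining coefficients are bounded independently of $j$. By the first part of \eqref{sums}, $\varphi_j$ converges in $\|\cdot\|_*$ to a pseudomeasure $\varphi$. It satisfies \eqref{local} by Lemma \ref{cantor}(iii).

By \eqref{values}, $g$ vanishes on the support of each $\psi_i$, and $|g|\leq L\lambda^{-j}$ on the support of $\varphi_j$. Hence $\varphi$ is supported on $E:=\{t\in K:g(t)=0\}$. On the other hand, $\sum_aac_a=1$, so \eqref{values}, \eqref{expansion} and the second part of \eqref{sums} give
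$$g\varphi=\lim_{j\to\infty}g\varphi_j=\lim_{j\to\infty}\sum_{a=0}^Lac_a\,\omega_j(a,0)=\mu_\emptyset.$$

Take $f$ as in Lemma \ref{cantor}(ii). Then $f$ vanishes on $E$, and $f\varphi=\mu_\emptyset$ is a nonzero positive measure on $K$. Since $Q^iK\subseteq[0,1/10]$ modulo $1$,
$$\operatorname{Re}\langle\varphi,z^{Q^i}f\rangle\geq\cos(\pi/5)\,\mu_\emptyset(K)>0,\qquad i\geq0.$$
This proves \eqref{nonzero}. Finally, the rotation $z\mapsto-z$ moves $E$ away from $1$ and preserves the other properties.
\end{proof}

\section{Optimality of the main theorem}

Counterexamples to \eqref{KT} require powers which grow at the largest possible rate $n^\alpha$. We obtain them from triangular operator matrices, a device used for Ces\`aro bounded operators in \cite{TZ}.

\begin{lemma}\label{amplify}
Let $\alpha>0$ and $r=\lceil\alpha\rceil$. Let $U,R$ be commuting operators on a Banach space $X_0$ such that
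$$1\notin\sigma(U),\qquad\|U^n\|=o(n^\alpha),\qquad R^{r+1}=0,\qquad\sup_{n\geq0}\|U^nR\|<\infty.$$
On $\ell^2(X_0)$ define
$$T=\bigoplus_{m\geq2}T_m,\qquad T_m=\Big(1-\frac1m\Big)U\big(I+m^{\alpha/r-1}R\big).$$
Then $T$ is $(C,\alpha)$-bounded, $\sigma(T)\cap\T\subseteq\sigma(U)$, and there is $C$ such that
\begin{equation}\label{lower}
\limsup_{m\to\infty}\|U^mP(U)R^r\|\leq C\nu_T(P)
\end{equation}
for all polynomials $P$.
\end{lemma}

\begin{proof}
Since $UR$ is nilpotent and commutes with $U$, we have $\sigma(T_m)=(1-1/m)\sigma(U)$, which lies in the open unit disc. The operators $T_m$ converge in norm to $U$ or to $U(I+R)$, and both have spectrum $\sigma(U)$. So for $\zeta\in\T\setminus\sigma(U)$ the inverses $(\zeta-T_m)^{-1}$ are uniformly bounded, and $\zeta\notin\sigma(T)$.

We have
\begin{equation}\label{binom}
T_m^n=\Big(1-\frac1m\Big)^n\sum_{i=0}^r\binom nim^{i(\alpha/r-1)}U^nR^i.
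\end{equation}
Hence, for $n\geq1$ and uniformly in $m$,
$$\|T_m^n\|\leq Cn^\alpha+Ce^{-n/m}\big(1+n^\alpha(n/m)^{r-\alpha}\big)\leq Cn^\alpha.$$
Applying \eqref{rec} $r$ times gives $(T-I)^rh_n^\alpha(T)=h_{n+r}^{\alpha-r}(T)+O(n^\alpha)$. The right-hand side is $O(n^\alpha)$, because $k^{\alpha-r}$ is summable. As $T-I$ is invertible, $T$ is $(C,\alpha)$-bounded.

Taking $n=m$ in \eqref{binom} gives $m^{-\alpha}T_m^m=(e\,r!)^{-1}U^mR^r+o(1)$. Also $R^rP(T_m)=R^rP((1-1/m)U)$, and the operators $U^mR^r$ are uniformly bounded. Thus
$$m^{-\alpha}T_m^mP(T_m)=(e\,r!)^{-1}U^mP(U)R^r+o(1).$$
Now \eqref{lower} follows from Lemma \ref{basic}(iii), since $\nu_T(w_\alpha P)\leq\|w_\alpha\|_A\nu_T(P)$.
\end{proof}

The next result extends Bourgain's remark in \cite{KT} to all orders $\alpha>0$.

\begin{theorem}\label{exact}
Let $\alpha>0$, let $E\subseteq\T$ be closed, and let $f\in A_+^\alpha(\T)$. Then \eqref{KT} holds for every $(C,\alpha)$-bounded operator $T$ with $\sigma(T)\cap\T\subseteq E$, on every Banach space, if and only if $f\in J(E)$.
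\end{theorem}

\begin{proof}
Sufficiency is Theorem \ref{main}(i). For necessity, let $F\subseteq E\setminus\{1\}$ be closed and nonempty. Let $X_0=(A(\T)/J(F))^{r+1}$ with the maximum norm, where $r=\lceil\alpha\rceil$. Let $U$ be multiplication by $z$, and let $R(x_0,\ldots,x_r)=(0,x_0,\ldots,x_{r-1})$. Then $U$ is an invertible isometry with spectrum $F$, and $\|U^mP(U)R^r\|=\dist(P,J(F))$. For the operator $T$ of Lemma \ref{amplify}, \eqref{lower} and continuity give
$$\dist(f,J(F))\leq C\nu_T(f)=0.$$

Thus $f\in J(F)$ for every closed $F\subseteq E\setminus\{1\}$. It follows that $hf\in J(E)$ whenever $h\in A(\T)$ vanishes near $1$. Since $z-1\in J(\{1\})$, we get $(z-1)f\in J(E)$. If $1\in E$, the choice $T=I$ shows that $f(1)=0$. Lemma \ref{ditkin} now gives $f\in J(E)$.
\end{proof}

Theorems \ref{nonsyn} and \ref{exact} show that the bound $\alpha\geq1/2$ in Theorem \ref{main}(ii) is sharp. The estimate \eqref{local} lets us place the counterexample on a classical space, which can be taken uniformly convex.

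\begin{theorem}\label{counter}
Let $0<\alpha<1/2$ and $1\leq q<2<p<\infty$. There exist a $(C,\alpha)$-bounded operator $T$ on $\ell^q\oplus\ell^p$ and a function $f\in A_+^\alpha(\T)$ vanishing on $\sigma(T)\cap\T$ such that
$$\limsup_{n\to\infty}\|M_T^\alpha(n)f(T)\|>0.$$
\end{theorem}

\begin{proof}
Choose $u\in(2,p]$ whose conjugate exponent satisfies $u'\geq q$. Then choose $\beta$ and $\gamma$ with
$$2\gamma/u<\beta<\alpha<\gamma\leq1/2.$$
Take $E,f,\varphi$ from Theorem \ref{nonsyn}. By Lemma \ref{alg}(iii), $f\in A_+^\alpha(\T)$. Let $\ell^q_\beta$ be the space of distributions $a$ on $\T$ for which $\|a\|_{q,\beta}=\|((1+|n|)^\beta\widehat a(n))_n\|_{\ell^q}$ is finite, and similarly for other indices. The algebra $\W_\beta$ acts contractively by multiplication on $\ell^q_\beta$ and on $\ell^p_{-\beta}$.

The matrix $(\langle\varphi,z^{m+i+j}\rangle)_{|i|,|j|\leq N}$ has norm at most $\|\varphi\|_{PM}$ from $\ell^1$ to $\ell^\infty$. By \eqref{local}, it has norm at most $CN^\gamma$ on $\ell^2$. By the Riesz-Thorin theorem, its norm from $\ell^{u'}$ to $\ell^u$ is at most $CN^{2\gamma/u}$. Splitting trigonometric polynomials $a,b$ into dyadic frequency blocks, we get
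$$|\langle\varphi,z^mab\rangle|\leq C\sum_{i,j\geq0}2^{(2\gamma/u)\max\{i,j\}-\beta(i+j)}\|a\|_{u',\beta}\|b\|_{u',\beta},$$
and the double series converges. By duality, the maps $a\mapsto z^ma\varphi$ extend to operators from $\ell^{u'}_\beta$ to $\ell^u_{-\beta}$, and hence from $\ell^q_\beta$ to $\ell^p_{-\beta}$, with norms bounded uniformly in $m\in\Z$.

On $X_0=\ell^q_\beta\oplus\ell^p_{-\beta}$ define $R(a,b)=(0,a\varphi)$. Then $R^2=0$, and $R$ commutes with the action of $\W_\beta$. Take a smooth function $v\geq0$ on $\T$ whose zero set is $E$, and an integer $k\geq2$ with $\beta+2/k<\alpha$. Let $U$ be multiplication by $z\exp(-v^k)$ on $X_0$. Its spectrum lies in the range of this function, so $\sigma(U)\cap\T\subseteq E$.

Differentiating twice, and using the boundedness of $y^ce^{-y}$ on $[0,\infty)$ for $c\geq0$, we find that $\|\exp(-nv^k)\|_{C^2}\leq Cn^{2/k}$ for $n\geq1$. Thus $\|U^n\|\leq Cn^{\beta+2/k}=o(n^\alpha)$. By Proposition \ref{BP}, $\exp(-v^k)-1\in J(E)$. Therefore
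$$U^nR(a,b)=(0,z^na\varphi),$$
and $\sup_n\|U^nR\|<\infty$. So $U$ and $R$ satisfy the hypotheses of Lemma \ref{amplify}, with $r=1$.

We let $T=\bigoplus_mT_m$ act on $\ell^q(\ell^q_\beta)\oplus\ell^p(\ell^p_{-\beta})$, which is isometric to $\ell^q\oplus\ell^p$, instead of on $\ell^2(X_0)$. Since $q\leq p$, a direct sum of lower triangular operators on $X_0$ has norm on this space comparable to the supremum of their norms. Polynomials in $T_m$ are lower triangular, and so are the resolvents $(\zeta-T_m)^{-1}$, $\zeta\in\T$, by the Neumann series. Hence the proof of Lemma \ref{amplify} applies without change. In particular, $T$ is $(C,\alpha)$-bounded and $f$ vanishes on $\sigma(T)\cap\T$.

For a polynomial $P$ we have $U^mP(U)R(1,0)=(0,z^mP\varphi)$. Taking the zeroth Fourier coefficient, \eqref{lower} gives
$$\limsup_{m\to\infty}|\langle\varphi,z^mP\rangle|\leq C\nu_T(P).$$
Both sides are continuous for $\|\cdot\|_A$, so we may replace $P$ by $f$. Then $\nu_T(f)>0$ by \eqref{nonzero}.
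\end{proof}

\begin{remark}
The proof uses an exponent on each side of $2$. We do not know whether Theorem \ref{main}(ii) holds for $\alpha<1/2$ on a single space $L^p$ with $p\neq2$.
\end{remark}

\section{Ergodic applications}

Suppose that $T$ is $(C,\alpha)$-bounded and $\sigma(T)\cap\T\subseteq\{1\}$. In \cite[Section 4]{A}, which extends results of \cite{SZ}, it is shown that the differences of consecutive Ces\`aro means tend to zero, and that $\|T^n\|=o(n^\alpha)$ if $\alpha\geq1$. Our first application replaces the spectral condition by a necessary and sufficient one, for all $\alpha>0$. The second allows a larger peripheral spectrum.

\begin{theorem}
Let $\alpha>0$ and let $T\in\mathcal B(X)$ be $(C,\alpha)$-bounded. The following are equivalent:
\begin{itemize}
\item[(i)] $\sigma_\alpha(T)\subseteq\{1\}$;
\item[(ii)] $\|M_T^\alpha(n+1)-M_T^\alpha(n)\|\to0$;
\item[(iii)] $\|T^n\|=o(n^\alpha)$.
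\end{itemize}
\end{theorem}

\begin{proof}
Conditions (ii) and (iii) say that $\nu_T(z-1)=0$ and $\nu_T(w_\alpha)=0$, respectively. Thus (i) implies (ii) because $z-1\in J(\{1\})$, and (ii) implies (iii) by Lemma \ref{ditkin}. Finally, (iii) implies (i) because $w_\alpha$ vanishes only at $1$.
\end{proof}

\begin{theorem}
Let $\alpha>0$ and let $T\in\mathcal B(X)$ be $(C,\alpha)$-bounded. Suppose that $\alpha\geq1/2$ or that $X$ is a Hilbert space. If $f\in A_+^\alpha(\T)$ vanishes on $(\sigma(T)\cap\T)\setminus\{1\}$, then
$$\|(M_T^\alpha(n+1)-M_T^\alpha(n))f(T)\|\to0\qquad\text{and}\qquad\|T^nf(T)\|=o(n^\alpha).$$
\end{theorem}

\begin{proof}
The function $(z-1)f$ vanishes on $\sigma(T)\cap\T$. As in the proof of Theorem \ref{main}, $\nu_T((z-1)f)=0$. This is the first assertion, by Lemma \ref{basic}(ii). Since $w_\alpha(1)=0$, Lemma \ref{ditkin} gives $\nu_T(w_\alpha f)=0$. This is the second assertion, by Lemma \ref{basic}(iii).
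\end{proof}

\end{document}
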